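\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\e}{\mathbf e}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lrs}{\textsc{lrs}}
\newcommand{\pspace}{\textsc{pspace}}
\newcommand{\sharpp}{\#\textsc{p}}
\newcommand{\prp}{\text{promise-}\textsc{p}}
\newcommand{\prbpp}{\text{promise-}\textsc{bpp}}

\begin{document}

\title[The Density of an LRS in Randomised Polynomial Time]{Computing the Density of a Linear Recurrence Sequence in Randomised Polynomial Time}
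\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of a linear recurrence sequence is the limiting proportion of its entries that are positive. Kelmendi showed that it can be approximated within any additive error $\epsilon$ in polynomial space, and in polynomial time when the order is fixed. We give a randomised algorithm that runs in time polynomial in the input length and $1/\epsilon$, for rational sequences of arbitrary order and with no condition on the roots. It is based on an exact sampler: in expected polynomial time one can toss a coin whose bias is precisely the density. When $\epsilon$ is written in binary, we prove that the problem is $\sharpp$-complete.

Both results extend to sign patterns of linear dynamical systems. In that generality the randomness can be removed if and only if $\prp=\prbpp$.
\end{abstract}

\maketitle

\section{Introduction}

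A linear recurrence sequence (\lrs) is a sequence $\langle u_n\rangle_{n\in\N}$ of rational numbers such that
\begin{equation}\label{eq:rec}
u_n=a_1u_{n-1}+\cdots+a_ku_{n-k}\qquad(n\ge k),
\end{equation}
for some rationals $a_1,\ldots,a_k$ with $a_k\neq0$. It is presented by the coefficients and the initial entries $u_0,\ldots,u_{k-1}$, all in binary. The variables of a loop with linear updates run through such sequences, so the signs of an \lrs{} tell us which way a test inside the loop will go.

Questions about individual signs are difficult. Skolem's problem, which asks whether some entry is zero, is \textsc{np}-hard \cite{BP02}. Whether almost all entries are non-negative was shown to be decidable for diagonalisable sequences by Ouaknine and Worrell \cite{OW14}. Recent preprints announce the decidability of Skolem's problem, and of positivity for diagonalisable sequences \cite{Bac26,HJ26,JH26}, by proof searches that come with no useful bound on the running time.

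One can ask instead how often the sequence is positive. Bell and Gerhold \cite{BG07} proved that the limit
\[
\delta=\lim_{X\to\infty}\frac{|\{n<X: u_n>0\}|}{X}
\]
always exists. We call it the \emph{density of the sequence}. The main theorem of Kelmendi \cite{Kel23} is that $\delta$ can be approximated within any $\epsilon>0$. His algorithm uses space polynomial in the input length and $1/\epsilon$, and it takes polynomial time if the order $k$ is fixed. It splits the sequence into subsequences, writes the density of each as the volume of a subset of a torus, and counts the points of a grid that lie in this subset. We know of no later improvement. The recent containment of the existential theory of the reals in the counting hierarchy \cite{OAI26} lowers the cost of the tests that the algorithm makes, but it does not make them efficient.

When the order grows, three things can become exponentially large: the number of subsequences, the degree of the field generated by the characteristic roots, and the size of the grid. Kelmendi observed that the grid can be replaced by random points. This leaves the first two difficulties, and each point still has to be tested by a \pspace{} procedure. Our main theorem removes all three. Throughout, $N$ is the bit length of the input and $\epsilon=2^{-b}$ for a positive integer $b$.

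\begin{thm}\label{th:main}
There is a randomised algorithm that, given any \lrs{} and $\epsilon=2^{-b}$, outputs a rational $\delta'$ such that $|\delta-\delta'|<\epsilon$ with probability at least $2/3$. Its running time is $\epsilon^{-2}\poly(N+b)$.
\end{thm}

The sequence may have repeated roots, it may be degenerate, and its roots may satisfy any multiplicative relations. As usual, the median of $O(\log(1/\gamma))$ runs fails with probability at most $\gamma$.

Theorem~\ref{th:main} follows from a statement in which there is no error at all. Given sequences $u^{(1)},\ldots,u^{(s)}$ and $\tau\in\{-1,0,1\}^s$, let $\nu(\tau)$ be the density of the set of $n$ for which $(\sgn u^{(1)}_n,\ldots,\sgn u^{(s)}_n)=\tau$.

\begin{thm}\label{th:sampler}
There is a randomised algorithm that, given a finite family of \lrs{} of total bit length $N$, outputs each $\tau$ with probability exactly $\nu(\tau)$. For every integer $t\ge1$, it halts within $\poly(N+t)$ steps with probability at least $1-2^{-t}$. In particular its expected running time is polynomial in $N$.
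\end{thm}

The sampler also gives a deterministic upper bound at exponential precision, and we prove a matching lower bound.

\begin{thm}\label{th:sharp}
Consider the problem of computing, from an \lrs{} and $b$ in unary, a rational $\delta'$ with $|\delta-\delta'|<2^{-b}$. It is $\sharpp$-complete, in the following sense.
\begin{enumerate}
\item It can be solved in deterministic polynomial time with one call to a $\sharpp$ function.
\item Every $\sharpp$ function can be computed in polynomial time from the solution of one instance, in which the sequence is diagonalisable and non-degenerate.
\end{enumerate}
\end{thm}

So the polynomial dependence on $1/\epsilon$ in Theorem~\ref{th:main} is unlikely to be replaced by one on $\log(1/\epsilon)$. More precisely, recall the randomised strong exponential time hypothesis (see \cite{IP01}): there is no $\kappa<1$ such that, for every $d$, satisfiability of $d$-\textsc{cnf} formulas in $v$ variables can be decided in randomised time $2^{\kappa v}\poly(v)$.

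\begin{thm}\label{th:seth}
Under this hypothesis, the running time in Theorem~\ref{th:main} cannot be lowered to $\epsilon^{-\kappa}\poly(N)$ for any $\kappa<1$, even for diagonalisable non-degenerate sequences.
\end{thm}

Let us illustrate the sampler on a small instance.

\begin{exa}
Let $\cos\theta=3/5$, and consider the integer sequence
\[
u_n=(1+(-1)^n)\,10^n\cos n\theta+5^n(1+2\cos n\theta).
\]
On even indices the first summand dominates. On odd indices it vanishes and the second decides the sign. The sampler draws a parity and a uniform $\varphi\in[0,1)$. It returns the sign of $\cos2\pi\varphi$ in the even case, and that of $1+2\cos2\pi\varphi$ in the odd case. The result is positive with probability $\frac12\cdot\frac12+\frac12\cdot\frac23=\frac7{12}=\delta$.
\end{exa}

In general the parity becomes a residue $\ell$ modulo an exponentially large period, and we must find out exactly which terms cancel on that residue class. The relevant coefficients are sums of many algebraic numbers from a field of degree up to $k!$. The point is that each such sum lies in the field generated by a \emph{single} root, so it is either zero or at least $2^{-\poly(N)}$ in modulus. The terms that survive form a trigonometric polynomial on a torus. Its degree may be exponential, but it has few terms, and an inequality of Nazarov \cite{Naz94} then shows that polynomially many digits of a random point almost always determine its sign. No decision procedure for the reals is needed.

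The description of densities by volumes is due to Bell and Gerhold, and the idea of sampling the torus is in \cite{Kel23}. Drawing the digits of a random real only as they are needed is a classical device \cite{KY76}. We also use the fact that multiplicative relations can be found in polynomial time, whose sources are discussed in Section~\ref{sec:rel}.

Finally, we extend Theorems~\ref{th:main} and~\ref{th:sharp} to patterns in the orbits of linear dynamical systems, for which \cite{Kel23} gives an algorithm without a complexity bound. For patterns specified by circuits, a deterministic algorithm that is polynomial in $N$ and $1/\epsilon$ exists if and only if $\prp=\prbpp$. For a single sequence we prove only the ``if'' direction, and do not obtain such an algorithm unconditionally. We also leave open the best exponent of $1/\epsilon$ between $1$ and $2$, and the question from \cite{Kel23} of comparing $\delta$ exactly with a rational number.

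Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:rel} computes multiplicative relations. In Section~\ref{sec:dom} we find the dominant part of a subsequence. The algorithms are in Section~\ref{sec:alg}, the lower bounds in Section~\ref{sec:lower}, and dynamical systems in Section~\ref{sec:lds}.

\section{Sequences and Algebraic Numbers}\label{sec:prelim}

We write $\poly(x)$ for a quantity bounded by a fixed polynomial in $x$, $\T$ for the unit circle, and $\mu$ for Lebesgue measure. We put $\e(x)=\exp(2\pi\ii x)$, and $\alpha^a=\alpha_1^{a_1}\cdots\alpha_m^{a_m}$ for $a\in\Z^m$. The unit vectors are $e_1,\ldots,e_m$. The \textbf{density} of $S\subseteq\N$ is the limit of $|S\cap[0,X)|/X$, and its \textbf{upper density} is the upper limit.

An algebraic number is given by a \textbf{description}: its primitive minimal polynomial over $\Z$, as a list of coefficients, and a disc that isolates it from the other roots. The following tasks take polynomial time \cite{LLL82,Lov86}:
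\begin{itemize}
\item describing all roots of a rational polynomial;
\item describing the complex conjugate or the modulus of a number, or the sum, product or quotient of two numbers;
\item testing equality, and comparing real numbers;
\item approximating a non-zero number, its conjugates and their logarithms to $b$ bits, where $b$ is in unary.
\end{itemize}
Degrees multiply under these operations, so we never compose more than a bounded number of them. Longer sums and products are only evaluated numerically.

The \textbf{characteristic polynomial} of \eqref{eq:rec} is $X^k-a_1X^{k-1}-\cdots-a_k$. We do not require the recurrence to be minimal. The sequence is \textbf{diagonalisable} if this polynomial has no repeated root, and \textbf{non-degenerate} if no quotient of two distinct roots is a root of unity.

Fix a family $u^{(1)},\ldots,u^{(s)}$ of total bit length $N$. Let $\Lambda_1,\ldots,\Lambda_m$ be the distinct roots of the product of the characteristic polynomials. They are non-zero, and $m\le N$. Each member $u$ of the family has a unique expansion
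\begin{equation}\label{eq:sum}
u_n=\sum_{i=1}^m\sum_{j<N}c_{ij}\,n^j\Lambda_i^n .
\end{equation}
The $c_{ij}$ with a given $i$ are read off from the principal part at $1/\Lambda_i$ of the rational function $\sum_nu_nX^n$. This is a computation in $\Q(\Lambda_i)$, so their descriptions are obtained in polynomial time. Since $u_n$ is rational and the expansion is unique, every automorphism $\sigma$ of $\overline\Q$ satisfies
\begin{equation}\label{eq:galois}
\sigma(\Lambda_i)=\Lambda_{i'}\quad\Longrightarrow\quad\sigma(c_{ij})=c_{i'j}.
\end{equation}

\section{Multiplicative Relations}\label{sec:rel}

In \cite{OW14,Kel23} the relations among the roots are found by a search in \pspace. We need them in polynomial time.

\begin{prop}\label{prop:rel}
Given descriptions of non-zero algebraic numbers $\alpha_1,\ldots,\alpha_m$, one can compute in deterministic polynomial time a basis of the lattice
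\[
L=\{a\in\Z^m:\alpha^a\text{ is a root of unity}\},
\]
and the order of $\alpha^a$ for each vector $a$ of this basis.
\end{prop}

We claim no novelty for this statement. For elements of an explicitly given number field it is due to Ge \cite{Ge93}. For the roots of a rational polynomial, whose splitting field is not given, a polynomial-time algorithm is, as far as we know, due to Combot \cite{Com25}. We include a proof of the form that we use. It works with a quadratic variant of the Weil height, of the kind studied in \cite{FM13}, because a quadratic form can be computed from the numbers taken two at a time.

\subsection{A Quadratic Form}

Let $S$ be the total size of the descriptions, and $K$ the splitting field of the minimal polynomials. Then $[K:\Q]\le D:=S!$. Let $\E$ denote the average over $\sigma\in\mathrm{Gal}(K/\Q)$. For every prime $p$, fix a valuation $v_p$ of $K$ with $v_p(p)=1$. The formulas
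\[
Q_\infty(a)=\E\big[(\log|\sigma(\alpha^a)|)^2\big],\qquad Q_p(a)=\E\big[v_p(\sigma(\alpha^a))^2\big]
\]
define positive semidefinite quadratic forms on $\Z^m$, which we extend to $\R^m$. They are determined by their values at the vectors $e_i$ and $e_i+e_j$. At such a vector, $\alpha^a$ is $\alpha_i$ or $\alpha_i\alpha_j$. We can compute its minimal polynomial, and $\sigma(\alpha^a)$ runs through the roots of that polynomial equally often. Hence the matrix of $Q_\infty$ can be approximated to $b$ bits in time $\poly(S+b)$.

To avoid factoring, collect the non-zero coefficients of all these minimal polynomials. Compute in polynomial time a set of pairwise coprime integers $q>1$ such that each coefficient is, up to sign, a product of their powers \cite{BDS93}. The valuations of the roots of $\sum_jf_jX^j$ are the negated slopes of its Newton polygon, the lower convex hull of the points $(j,v_p(f_j))$. If $p$ divides no $q$, it follows that $Q_p=0$. If $p\mid q$, then $v_p(f_j)$ is $v_p(q)$ times the exponent of $q$ in $f_j$, and so
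\[
Q_p=v_p(q)^2R_q .
\]
Here $R_q$ is a rational form that does not depend on $p$, and it is computed from these exponents in polynomial time. Put $Q=Q_\infty+\sum_qR_q$.

\begin{lem}\label{lem:height}
The form $Q$ vanishes on $L$. One can compute a positive rational $\eta\le 1$, of bit length $\poly(S)$, such that $Q(a)\ge\eta$ for all $a\in\Z^m\setminus L$.
\end{lem}

\begin{proof}
The first claim is clear. Let $a\notin L$. If $\alpha^a$ is not an algebraic unit, then $v_p(\sigma(\alpha^a))\ne0$ for some $p$ and $\sigma$. This valuation is at least $1/D$ in absolute value, so $Q_p(a)\ge D^{-3}$. Therefore $p$ divides some $q$, and $R_q(a)\ge D^{-3}(\log_2q)^{-2}$.

If $\alpha^a$ is a unit, we use the theorem of Blanksby and Montgomery \cite{BM71}: an algebraic integer of degree $n>1$ that is not a root of unity has a conjugate of modulus greater than $1+(30n^2\log 6n)^{-1}$. It gives
\[
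Q_\infty(a)\ge D^{-1}\log^2\big(1+(30D^2\log6D)^{-1}\big).
\]
Both bounds are at least $2^{-\poly(S)}$.
\end{proof}

\subsection{Finding the Basis}

\begin{proof}[Proof of Proposition~\ref{prop:rel}]
Let $g$ be the rank of $L$ and $r=m-g$. Compute an integer $U\ge1$ with $Q(e_i)\le U$ for all $i$. Put $Y=2m\sqrt{U/\eta}$, and take an integer $H\ge Y^m$ of bit length $\poly(S)$.

We first show that $L$ contains $g$ independent vectors with entries at most $H$ in absolute value. Take a maximal set $I$ of indices that supports no non-zero vector of $L$, so that $|I|=r$. Let $j\notin I$ and $J=I\cup\{j\}$. The seminorm $\sqrt Q$ has a non-trivial kernel on $\R^J$, and the quotient is a Euclidean space of dimension at most $r$. The points of $\{0,\ldots,H\}^J$ have seminorm at most $mH\sqrt U$. If no two of them differed by a vector of $L$, they would be at mutual distance at least $\sqrt\eta$. Comparing volumes would give
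\[
(H+1)^{r+1}\le(1+HY)^r\le(H+1)^rY^r,
\]
contrary to the choice of $H$. So some non-zero difference lies in $L$, and its $j$th entry is non-zero by the choice of $I$. The vectors obtained for the $g$ indices $j\notin I$ are independent.

Let $T=2^mmH^2$, and take an integer $W>T/\eta$ of polynomial bit length. Compute a rational form $\tilde Q$ with $|\tilde Q(a)-Q(a)|\le\|a\|^2/(2W)$, and set $\Phi(a)=\|a\|^2+W\tilde Q(a)$. Then
\[
\tfrac12\|a\|^2+WQ(a)\le\Phi(a)\le\tfrac32\|a\|^2+WQ(a).
\]
Thus $\Phi$ is positive definite, it exceeds $T$ on $\Z^m\setminus L$, and it is at most $\frac32mH^2$ on the $g$ vectors found above. Compute a basis $b_1,\ldots,b_m$ of $\Z^m$ that is reduced for $\Phi$ in the sense of Lenstra, Lenstra and Lov\'asz. By \cite[(1.12)]{LLL82}, for $i\le g$ the value $\Phi(b_i)$ is at most $2^{m-1}$ times the maximum of $\Phi$ on any $g$ independent lattice vectors. So $\Phi(b_i)\le T$ and $b_i\in L$ for $i\le g$. Being part of a basis of $\Z^m$, these vectors generate $L$. The other $b_i$ are outside $L$, so the test $\Phi(b_i)\le T$ selects a basis of $L$.

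A root of unity of order $w$ has degree at least $\sqrt{w/2}$, so those in $K$ have order at most $2D^2$. For $a$ in the basis, $\sum_ia_i\arg(\alpha_i)/2\pi$ is therefore a fraction with denominator at most $2D^2$. We approximate it within $1/(10D^4)$ and recover it by continued fractions. Its reduced denominator is the order of $\alpha^a$.
\end{proof}

\section{Dominant Parts of Subsequences}\label{sec:dom}

We return to the family of Section~\ref{sec:prelim}. In this section we choose a period $P$, and attach a trigonometric polynomial to each sequence and each residue $\ell$ modulo $P$. There may be too many residues to list, so the aim is to handle any single one in polynomial time.

\subsection{The Period and the Torus}

Apply Proposition~\ref{prop:rel} to the normalised roots $\lambda_i=\Lambda_i/|\Lambda_i|$. All roots are included, since any of them may dominate on some residue class. Let $L$ be the resulting lattice and $P$ the least common multiple of the resulting orders, with $P=1$ if $L=0$. Then $P$ has $\poly(N)$ bits, and for $a\in\Z^m$
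\begin{equation}\label{eq:P}
\lambda^{Pa}=1\iff a\in L.
\end{equation}
Compute an integer matrix whose $r$ columns form a basis of the subspace of $\Q^m$ orthogonal to $L$. Call its rows $w_1,\ldots,w_m\in\Z^r$. An integer vector with a non-zero multiple in $L$ is itself in $L$, so
\begin{equation}\label{eq:w}
a_1w_1+\cdots+a_mw_m=0\iff a\in L.
\end{equation}
For $\varphi\in[0,1)^r$ put $z(\varphi)=(\e(w_1\cdot\varphi),\ldots,\e(w_m\cdot\varphi))\in\T^m$. If $r=0$, the cube is a single point of measure one. Let $\omega$ be the image of $\mu$ under $z$, and let $z_n=(\lambda_1^{nP},\ldots,\lambda_m^{nP})$.

\begin{lem}\label{lem:weyl}
For every continuous function $G$ on $\T^m$,
\[
\lim_{X\to\infty}\frac1X\sum_{n<X}G(z_n)=\int G\,d\omega .
\]
Consequently the visits of $z_n$ to a closed set $Z$ have upper density at most $\omega(Z)$, and the visits to a set $Z$ with $\omega$-null boundary have density $\omega(Z)$.
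\end{lem}

\begin{proof}
This is Weyl's argument. For $G(z)=z^a$, both sides are $1$ if $a\in L$ and $0$ otherwise, by \eqref{eq:P} and \eqref{eq:w}. These characters span a dense space of continuous functions. The consequences are standard properties of weak convergence.
\end{proof}

\subsection{The Coefficients}

Call two indices $h,i$ equivalent if $\Lambda_h/\Lambda_i$ is a root of unity. By \eqref{eq:w}, this means that $|\Lambda_h|=|\Lambda_i|$ and $w_h=w_i$, so it is easy to test. Choose a set $\mathcal R$ of representatives, and let $C_i$ be the class of $i\in\mathcal R$. For $h\in C_i$ put $\zeta_h=\Lambda_h/\Lambda_i=\lambda_h/\lambda_i$. By \eqref{eq:P} we have $\zeta_h^P=1$.

Fix a member $u$ of the family and a residue $0\le\ell<P$. Grouping the terms of \eqref{eq:sum}, we get for all $n\equiv\ell\pmod P$
\begin{equation}\label{eq:grouped}
u_n=\sum_{i\in\mathcal R}\sum_{j<N}A_{ij}(\ell)\,n^j\Lambda_i^n,\qquad\text{where}\quad A_{ij}(\ell)=\sum_{h\in C_i}c_{hj}\zeta_h^{\ell}.
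\end{equation}
The summands of $A_{ij}(\ell)$ may together generate a field of exponential degree. This alone would give only a doubly exponentially small lower bound on a non-zero sum. The next lemma gives a singly exponential one.

\begin{lem}\label{lem:gap}
One can compute in polynomial time an integer $B$ such that, for every member of the family and all $i,j,\ell$,
\[
A_{ij}(\ell)=0\qquad\text{or}\qquad 1/B\le|A_{ij}(\ell)|\le B .
\]
Given $\ell$ in binary, $A_{ij}(\ell)$ can be approximated to $b$ bits in time $\poly(N+b)$, and tested for zero in time $\poly(N)$.
\end{lem}

\begin{proof}
Write $A=A_{ij}(\ell)$, and let $\sigma$ be an automorphism of $\overline\Q$ that fixes $\Lambda_i$. If $h\in C_i$ and $\sigma(\Lambda_h)=\Lambda_{h'}$, then $\Lambda_{h'}/\Lambda_i=\sigma(\zeta_h)$ is a root of unity. So $\sigma$ permutes $C_i$, and by \eqref{eq:galois} it maps $c_{hj}\zeta_h^\ell$ to $c_{h'j}\zeta_{h'}^\ell$. Hence $\sigma(A)=A$. It follows that $A\in\Q(\Lambda_i)$, a field of degree at most $m$.

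Let $q$ be the product of the (positive) leading coefficients of the minimal polynomials of all the $c_{hj}$, over the whole family. Let $C\ge1$ be an integer that bounds the moduli of all their conjugates. Both can be taken to have $\poly(N)$ bits. Then $qA$ is an algebraic integer whose conjugates have modulus at most $qmC$. If $A\neq0$, the norm of $qA$ is a non-zero integer, so $|qA|\ge(qmC)^{-(m-1)}$. Thus $B=(qmC)^m$ will do.

To approximate $\zeta_h^\ell$, multiply the argument of $\zeta_h$ by $\ell$; this costs $\log_2P$ extra bits of precision. An approximation of $A$ within $1/(3B)$ decides whether $A=0$.
\end{proof}

If all the $A_{ij}(\ell)$ vanish, then $u$ vanishes on the residue class, and we put $G_\ell=0$. Otherwise let $(\rho,d)$ be the lexicographically largest pair $(|\Lambda_i|,j)$ with $A_{ij}(\ell)\ne0$, and put
\[
G_\ell(z)=\sum_{i\in\mathcal R,\ |\Lambda_i|=\rho}A_{id}(\ell)\,\lambda_i^\ell\,z^{e_i}.
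\]
By \eqref{eq:grouped}, as $n\to\infty$,
\begin{equation}\label{eq:asym}
\frac{u_{\ell+nP}}{(\ell+nP)^d\rho^{\ell+nP}}=G_\ell(z_n)+o(1).
\end{equation}
The \textbf{dominant part} of $u$ at $\ell$ is the trigonometric polynomial $F_\ell(\varphi)=G_\ell(z(\varphi))$.

\subsection{Properties of the Dominant Parts}

We use the following form of Tur\'an's lemma. What matters is that the bound does not depend on the frequencies.

\begin{thm}[Nazarov {\cite[Theorem 1.4]{Naz94}}]\label{th:nazarov}
Let $f(x)=\sum_{j=1}^tc_j\e(k_jx)$, where the $k_j$ are distinct integers, and let $E\subseteq[0,1)$ have positive measure. Then
\[
\sum_{j=1}^t|c_j|\le\Big(\frac{14}{\mu(E)}\Big)^{t-1}\sup_{x\in E}|f(x)| .
\]
\end{thm}

\begin{lem}\label{lem:small}
Suppose that $G_\ell\ne0$. Then $F_\ell$ is real-valued, and for all $\eta>0$
\[
\mu\{\varphi:|F_\ell(\varphi)|\le\eta\}\le14\,(B\eta)^{1/m}.
\]
In particular $F_\ell\neq0$ almost everywhere.
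\end{lem}

\begin{proof}
By \eqref{eq:asym}, $\Im G_\ell(z_n)\to0$. Lemma~\ref{lem:weyl} gives $\int|\Im F_\ell|\,d\mu=0$, so $F_\ell$ is real by continuity.

Distinct representatives of the same modulus have distinct vectors $w_i$. Hence $F_\ell$ has $t$ terms with distinct frequencies, where $1\le t\le m$, and each coefficient has modulus at least $1/B$. We may assume that $B\eta<1$. If $t=1$, the set in question is empty. Otherwise choose $g\in\Z^r$ such that the integers $w_i\cdot g$ are distinct for these $t$ frequencies. For fixed $\varphi$, the function $x\mapsto F_\ell(\varphi+xg)$ has $t$ terms, whose coefficients have the same moduli as before. By Theorem~\ref{th:nazarov},
\[
\mu\{x\in[0,1):|F_\ell(\varphi+xg)|\le\eta\}\le14\,(B\eta)^{1/(t-1)}\le14\,(B\eta)^{1/m}.
\]
Now integrate over $\varphi$, and use that $\varphi+xg$ is uniform modulo $\Z^r$ for each $x$.
\end{proof}

Write $F^{(1)}_\ell,\ldots,F^{(s)}_\ell$ for the dominant parts of the members of the family. They are defined on the same cube.

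\begin{prop}\label{prop:formula}
For every $\tau\in\{-1,0,1\}^s$ the density $\nu(\tau)$ exists, and
\[
\nu(\tau)=\frac1P\sum_{\ell=0}^{P-1}\mu\big\{\varphi:(\sgn F_\ell^{(1)}(\varphi),\ldots,\sgn F_\ell^{(s)}(\varphi))=\tau\big\}.
\]
\end{prop}

\begin{proof}
It suffices to treat one residue $\ell$. The sequences with $G_\ell=0$ vanish on the residue class, as do their dominant parts, so we may leave them out. For $\eta\ge0$, let $Z_\eta$ be the closed set of $z\in\T^m$ such that $|\Re G_\ell(z)|\le\eta$ for one of the remaining sequences. By Lemma~\ref{lem:small}, $\omega(Z_\eta)\to0$ as $\eta\to0$, and $\omega(Z_0)=0$.

Fix $\eta>0$. If $n$ is large and $z_n\notin Z_\eta$, then \eqref{eq:asym} shows that $u_{\ell+nP}$ and $\Re G_\ell(z_n)$ have the same sign for each sequence. By Lemma~\ref{lem:weyl}, the exceptional $n$ have upper density at most $\omega(Z_\eta)$. Since $\eta$ is arbitrary, the two sign vectors agree outside a set of density zero. Finally, the set of $z$ at which the functions $\Re G_\ell$ have prescribed signs has its boundary in $Z_0$. So $z_n$ visits it with density equal to its $\omega$-measure, which is the $\ell$th summand.
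\end{proof}

\section{Computing the Density}\label{sec:alg}

The sampler is the following algorithm.
\begin{enumerate}
\item Compute $P$, the vectors $w_i$, the classes $C_i$ and the bound $B$.
\item Draw $\ell$ uniformly from $\{0,\ldots,P-1\}$, by drawing $\lceil\log_2P\rceil$ bits until they represent a number below $P$.
\item For each sequence, test which $A_{ij}(\ell)$ vanish, and so determine the terms of its dominant part $F_\ell$. If there are none, record the sign $0$ for that sequence.
\item Let $\varphi$ be a uniform point of $[0,1)^r$, whose binary digits are drawn when first needed and then kept. In round $b=1,2,\ldots$, compute for each non-zero dominant part a rational $y$ with $|y-F_\ell(\varphi)|\le2^{-b}$. If all these numbers satisfy $|y|>2^{-b}$, record their signs, output the sign vector and stop.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:sampler}]
Steps 1 and 3 take polynomial time, by Proposition~\ref{prop:rel} and Lemma~\ref{lem:gap}. Each trial in Step 2 succeeds with probability at least $1/2$, so more than $t+1$ trials are needed with probability at most $2^{-t-1}$.

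The partial derivatives of $F_\ell$ are bounded by $2\pi mB\max_i\|w_i\|_\infty\le2^{\poly(N)}$. Hence $b+\poly(N)$ digits of each coordinate of $\varphi$ suffice in round $b$, and the round takes time $\poly(N+b)$. If the algorithm does not stop in this round, some non-zero dominant part has $|F_\ell(\varphi)|\le2^{1-b}$. By Lemma~\ref{lem:small}, whatever $\ell$ is, this has probability at most
\[
14s\,(2^{1-b}B)^{1/m}.
\]
That is at most $2^{-t-1}$ as soon as $b\ge1+\log_2B+m\,(t+1+\log_2 14s)$. This proves the bound on the running time, and shows that the algorithm halts almost surely.

When it halts, its output is the vector of signs of the $F_\ell(\varphi)$. Since $\ell$ and $\varphi$ are uniform and independent, Proposition~\ref{prop:formula} says that this vector has distribution $\nu$.
\end{proof}

For a single sequence we have $\delta=\nu(1)$. Run the sampler for $T=\poly(N+b)$ steps, where $T$ is the bound of Theorem~\ref{th:sampler} for $t=b+1$. Accept if it has stopped with output $1$. This is an algorithm that reads at most $T$ random bits, and its acceptance probability $\tilde\delta$ satisfies
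\begin{equation}\label{eq:trunc}
|\tilde\delta-\delta|\le2^{-b-1}=\epsilon/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Run the truncated algorithm $3\epsilon^{-2}$ times and output the proportion $\delta'$ of accepting runs. Its variance is at most $\epsilon^2/12$. By Chebyshev's inequality, $|\delta'-\tilde\delta|\ge\epsilon/2$ has probability at most $1/3$. Now apply \eqref{eq:trunc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(1)]
The number of strings in $\{0,1\}^T$ on which the truncated algorithm accepts is a $\sharpp$ function of the sequence and of $b$ in unary. Dividing it by $2^T$ gives $\tilde\delta$.
\end{proof}

\section{Complexity Lower Bounds}\label{sec:lower}

Both lower bounds encode a Boolean formula in a polynomial, and then evaluate the polynomial along independent rotations. The second step is the construction of Ouaknine and Worrell \cite[Section 5]{OW14}, which is also used in \cite{Kel23} to show that deciding whether $\delta=1$ is hard.

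Let $p_j=a_j^2+b_j^2$ be the $j$th prime congruent to $1$ modulo $4$. It is polynomially bounded in $j$, so we can find $a_j$ and $b_j$ by search. Put
\[
\gamma_j=\frac{a_j+b_j\ii}{a_j-b_j\ii},\qquad x_j(n)=\frac{\gamma_j^n+\gamma_j^{-n}}2\in\Q .
\]
By unique factorisation in $\Z[\ii]$, the product $\gamma^a$ is a root of unity only for $a=0$. Hence $(\gamma_1^n,\ldots,\gamma_v^n)$ is equidistributed in $\T^v$. Below, $\theta_1,\ldots,\theta_v$ are independent uniform angles.

\begin{lem}\label{lem:encode}
Fix $d$. Let $h\in\Q[x_1,\ldots,x_v]$ be given as a list of monomials with unary exponents, each involving at most $d$ variables. One can compute in polynomial time a diagonalisable non-degenerate \lrs{} whose density is
\[
\Pr[h(\cos\theta_1,\ldots,\cos\theta_v)>0].
\]
\end{lem}

\begin{proof}
We may assume that $h\neq0$. Take $u_n=h(x_1(n),\ldots,x_v(n))$. Expanding the monomials writes $u_n$ as a linear combination of sequences $(\gamma^a)^n$, where $a$ ranges over a set of polynomially many vectors with polynomially bounded entries. We can take this set to be closed under $a\mapsto-a$. Then $\prod_a(X-\gamma^a)$ has rational coefficients of polynomial size, and it gives a recurrence for $u$. Its roots are simple, and no quotient of two of them is a root of unity. The zero set of $h(\cos\theta_1,\ldots,\cos\theta_v)$ is null, so the formula for the density follows from equidistribution.
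\end{proof}

Consider a formula in conjunctive normal form, with $v\ge2$ variables and $M\ge1$ clauses. We identify the $j$th variable with $x_j=\cos\theta_j$, and its negation with $-x_j$. A literal $t$ is regarded as true if $t>0$. Thus the signs of the $x_j$ form a uniformly random assignment.

\subsection{Exponential Precision}

\begin{proof}[Proof of Theorem~\ref{th:sharp}(2)]
Every $\sharpp$ function reduces parsimoniously to counting the satisfying assignments of a formula with at most three literals per clause \cite{Val79}. Let $Z$ be the number of these assignments. Put $\eta=(2^{v+6}Mv)^{-1}$, and apply Lemma~\ref{lem:encode} to
\[
h=\eta-\sum_{j=1}^v(1-x_j^2)-\sum_{\text{clauses }C}\ \prod_{t\in C}(1-t)^2 .
\]
We show that each satisfying assignment contributes nearly the same volume to $\{h>0\}$, and that the others contribute nothing.

Let $y_j=\sin\theta_j$. The set $\{h>0\}$ lies in $\{\|y\|^2<\eta\}$, which consists of $2^v$ pieces, one for each assignment. On each piece $y$ is a system of coordinates. In these coordinates the probability density is $(2\pi)^{-v}\prod_j(1-y_j^2)^{-1/2}$, and the product lies between $1$ and $(1-\eta)^{-1/2}\le1+\eta$.

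If the assignment falsifies a clause, the term of that clause is at least $1$, so $h<0$ on the piece. If it satisfies the formula, every clause has a literal $t>0$, for which $0\le1-t\le1-t^2<\eta$. The term of the clause is then at most $16\eta^2$. So on this piece $\{h>0\}$ contains the ball $\|y\|^2<\eta(1-16M\eta)$. Put
\[
V=\frac{\pi^{v/2}}{\Gamma(v/2+1)}\cdot\frac{\eta^{v/2}}{(2\pi)^v}.
\]
Since $(1-16M\eta)^{v/2}\ge1-8Mv\eta=1-2^{-v-3}$, we obtain
\[
ZV(1-2^{-v-3})\le\delta\le ZV(1+\eta).
\]
As $Z\le2^v$, this gives $|\delta/V-Z|\le1/8$. Choose $b$ with $2^{-b}\le V/8$; a polynomial value suffices. Then $|\delta'/V-Z|\le1/4$. The number $V$ can be approximated to any polynomial number of digits in polynomial time, so we recover $Z$ by rounding.
\end{proof}

\subsection{The Dependence on the Error}

\begin{proof}[Proof of Theorem~\ref{th:seth}]
Fix $d$, and let the clauses be distinct and have at most $d$ literals each. Put $K=v^2(M+d)$. Let $g(x)$ be the probability of a majority of heads in $2K+1$ tosses of a coin that shows heads with probability $(1+x)/2$. This is a rational polynomial of degree at most $2K+1$ that maps $[-1,1]$ to $[0,1]$. For $0\le x\le1$ we have $g(x)\ge1/2$, and $g(-x)\le\exp(-Kx^2)$ by Hoeffding's inequality. Apply Lemma~\ref{lem:encode} to
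\[
h=2^{-d}-\sum_{\text{clauses }C}\ \prod_{t\in C}g(-t).
\]
The resulting sequence has bit length polynomial in $v$.

A falsified clause contributes at least $2^{-d}$ to the sum. So $\delta=0$ if the formula is unsatisfiable. Suppose instead that the signs of the $x_j$ form a given satisfying assignment, and that $|x_j|\ge1/v$ for all $j$. Then the sum is at most $M\exp(-M-d)<2^{-d}$, and $h>0$. Since $\Pr[|\cos\theta|<1/v]\le1/v$, this event has probability at least $2^{-v}(1-1/v)^v\ge2^{-v-2}$.

An approximation of $\delta$ with $\epsilon=2^{-v-3}$ therefore decides satisfiability. If it could be found in time $\epsilon^{-\kappa}\poly(N)$, we would decide satisfiability in time $2^{\kappa v}\poly(v)$, with the same $\kappa$ for every $d$.
\end{proof}

\section{Linear Dynamical Systems}\label{sec:lds}

A linear dynamical system consists of a matrix $M\in\Q^{k\times k}$ and a point $x_0\in\Q^k$, and its orbit is the sequence $x_0M^n$. A \textbf{pattern} consists of polynomials $f_1,\ldots,f_s\in\Q[x_1,\ldots,x_k]$, a length $T$ in unary, and a Boolean circuit. Each polynomial is given by the list of all its coefficients up to its total degree. The circuit reads the signs
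\[
\sgn f_i(x_0M^{n+j}),\qquad1\le i\le s,\quad0\le j<T,
\]
and the pattern \textbf{occurs} at $n$ if the circuit accepts. The \textbf{density of the pattern} is the density of the set of such $n$. This includes the frequency of a finite word in the symbolic orbit for semialgebraic sets given by quantifier-free formulas, which is the quantity studied in \cite[Section 7]{Kel23}.

\begin{thm}\label{th:lds}
The density of a pattern exists, and Theorems~\ref{th:main} and~\ref{th:sharp} hold for it. It can be approximated within $\epsilon$ in deterministic time $\poly(N+1/\epsilon)$ if and only if $\prp=\prbpp$.
\end{thm}

\begin{proof}
Let $f$ be one of the polynomials, of degree $\Delta$. The vector of all monomials of degree at most $\Delta$, evaluated at $x_0M^n$, evolves by a linear map. The dimension of this map is the length of the list that gives $f$, and its matrix can be computed in polynomial time. Its characteristic polynomial gives a recurrence for $f(x_0M^n)$. We remove its zero roots by shifting all the sequences by a common number of places, which does not affect densities. In this way the $sT$ sequences read by the circuit become a family of \lrs{} of total size $\poly(N)$.

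By Proposition~\ref{prop:formula}, the density of the pattern exists. Feeding the output of the sampler to the circuit gives an algorithm that accepts with exactly this probability, and whose running time obeys the bound of Theorem~\ref{th:sampler}. Nothing else was used to prove Theorems~\ref{th:main} and~\ref{th:sharp}(1). The lower bound carries over because an \lrs{} is a coordinate of an orbit of its companion matrix.

Write $\delta$ for the density of the pattern. Given a rational $q$, and $1/\epsilon$ in unary, the problem of distinguishing $\delta\le q$ from $\delta\ge q+\epsilon/2$ is thus in $\prbpp$. Suppose that it has a deterministic polynomial-time algorithm. Run it for $q=0,\epsilon/2,\epsilon,\ldots,1$, and return the first $q$ for which it answers ``$\delta\le q$''. Then $\delta<q+\epsilon/2$, and $\delta>q-\epsilon/2$ either by the previous answer or because $q=0$.

Conversely, take any circuit with $v$ inputs. Let $M$ be block diagonal, with the rotations by $\gamma_1,\ldots,\gamma_v$ of Section~\ref{sec:lower} as blocks, and let $x_0=(1,0,\ldots,1,0)$. The numbers $x_1(n),\ldots,x_v(n)$ are coordinates of the orbit, and their signs are equidistributed in $\{-1,1\}^v$. If the circuit reads these signs, the density of the pattern is its acceptance probability. An approximation with $\epsilon=1/8$ distinguishes probability at least $2/3$ from probability at most $1/3$, and this problem is complete for $\prbpp$.
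\end{proof}

Impagliazzo and Wigderson \cite{IW97} showed that $\prp=\prbpp$ if some language decidable in time $2^{O(n)}$ requires circuits of size $2^{\Omega(n)}$. Under that hypothesis, the density of every \lrs{} can be approximated in deterministic time polynomial in $N$ and $1/\epsilon$.

\end{document}
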